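\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\sgn}{sgn}

\title{Nonlocal catenoids of every order and Lawson cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that nonlocal catenoids exist in $\R^N$ for every order $s\in(0,1)$ and every $N\geq3$. They were known in $\R^3$ for $s$ close to $1$. More generally, for all $m,n\geq1$ and $s\in(0,1)$, we construct a smooth, properly embedded $s$-minimal hypersurface in $\R^{m+n}$ which is diffeomorphic to $\mathbb S^{m-1}\times\R^n$ and whose blow-down is the nonlocal Lawson cone. The cone need not be stable. The proof takes place in a compact class of $O(m)\times O(n)$-invariant sets, each described by a Lipschitz function of one variable. In this class we solve a regularized equation by a fixed point argument, and we remove the regularization by means of a local calibration.

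\medskip
\noindent\textbf{Mathematics Subject Classification:} 53A10, 35R11 (primary), 49Q05, 47H10 (secondary).

\medskip
\noindent\textbf{Keywords:} Nonlocal minimal surfaces, catenoid, Lawson cones, threshold dynamics, symmetries.
\end{abstract}

\section{Introduction}

\paragraph{Nonlocal minimal surfaces.}
The fractional perimeter of Caffarelli, Roquejoffre, and Savin \cite{CRS} measures an interface through the long-range interaction of its two sides. To write its Euler--Lagrange equation, let $s\in(0,1)$ and $N\geq2$, and set $u_E:=\chi_E-\chi_{\R^N\setminus E}$ for $E\subset\R^N$. If $E$ is open and has smooth boundary, then $\partial E$ is called \emph{$s$-minimal} when
\begin{equation}\label{eq:H}
H_s[E](p):=-\,p.v.\int_{\R^N}\frac{u_E(q)}{|p-q|^{N+s}}\,dq=0\qquad\text{for all }p\in\partial E.
\end{equation}
As $s\to1$, a multiple of $(1-s)H_s$ converges to the mean curvature.

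Hyperplanes and helicoids solve \eqref{eq:H} because each of their points is fixed by an isometry which exchanges the two sides. Solutions without such a cancellation are much harder to find. Write $z=(x,y)\in\R^m\times\R^n=\R^N$ with $m,n\geq1$, and let
\[
G:=O(m)\times O(n).
\]
D\'avila, del Pino, and Wei \cite[Theorem 3]{DPW} showed that there is exactly one $a=a(m,n,s)\in(0,\infty)$ for which
\begin{equation}\label{eq:cone}
\mathcal C_{m,n}:=\{|x|>a|y|\}
\end{equation}
satisfies \eqref{eq:H} away from the origin. This is the \emph{nonlocal Lawson cone}.

\paragraph{The catenoid problem.}
After the plane, the simplest classical minimal surface is the catenoid. In \cite[Theorems 1 and 2]{DPW}, a nonlocal catenoid and a two-sheeted $s$-minimal surface of revolution are constructed in $\R^3$. Both constructions are perturbative and need $s$ to be close to $1$. For general $s$, Cozzi and Valdinoci \cite{CV} proved that a nonlocal catenoid cannot grow sublinearly. To our knowledge, the existence of such a surface has remained open for $s$ away from $1$. Our main result settles this question for all orders and dimensions.

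\begin{theorem}\label{thm:catenoid}
Let $N\geq3$ and $s\in(0,1)$. There is an even function $\varphi\in C^\infty(\R)$ with $\varphi(0)=1$, $\varphi'>0$ in $(0,\infty)$, and $\varphi'(t)\to a(N-1,1,s)$ as $t\to\infty$, such that the connected hypersurface of revolution
\[
\{(x,y)\in\R^{N-1}\times\R\;:\;|x|=\varphi(y)\}
\]
is $s$-minimal.
\end{theorem}

This is one case of a statement about all Lawson cones.

\begin{theorem}\label{thm:main}
Let $m,n\geq1$ and $s\in(0,1)$. There is an even function $\varphi\in C^\infty(\R)$ such that $E:=\{|x|>\varphi(|y|)\}$ satisfies \eqref{eq:H}, and
\begin{itemize}
\item[$(i)$] $\varphi(0)=1$ and $\varphi'>0$ in $(0,\infty)$;
\item[$(ii)$] $\varphi(t)/t$ and $\varphi'(t)$ tend to $a(m,n,s)$ as $t\to\infty$.
\end{itemize}
In particular, $\partial E$ is properly embedded and diffeomorphic to $\mathbb S^{m-1}\times\R^n$, and $E/\lambda\to\mathcal C_{m,n}$ in $L^1_{\rm loc}$ as $\lambda\to\infty$.
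\end{theorem}

Exchanging $m$ and $n$ gives a hypersurface diffeomorphic to $\R^m\times\mathbb S^{n-1}$ with the same cone at infinity. The choice $m=1$ yields two-sheeted surfaces for every $s$ and $N$. The choice $m=n=1$ yields a pair of disjoint smooth curves in the plane which solves \eqref{eq:H} and blows down to the cross $\{|x|=|y|\}$.

Recent work on nonlocal Lawson cones concerns stability and minimality. Palatucci \cite{Pal} found a minimizing one in $\R^7$ for small $s$. The Simons cone in $\R^8$ was shown to be minimizing by Novaga and Paolini \cite{NP} for $s$ close to $1$, and by del Pino and Wei \cite{PW} for every $s$; the latter paper also constructs nonflat entire $s$-minimal graphs. For stability, see \cite{DSTV,GQWZ}. Theorem~\ref{thm:main} cannot be obtained from global minimizers. Indeed, blow-downs of minimizers are minimizers \cite{CRS}, whereas $\mathcal C_{m,n}$ is not minimizing if $N=2$ \cite{SV}, if $N\leq6$ and $s$ is small \cite[Theorem 4]{DPW}, or if $N=3$ and $s$ is close to $1$ \cite{CCS}.

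\paragraph{A proof via thresholding.}
We call $v:\R^N\to\R$ \emph{monotone} if
\[
v(x,y)\leq v(\hat x,\hat y)\qquad\text{whenever }|x|\leq|\hat x|\text{ and }|y|\geq|\hat y|.
\]
Such a function is $G$-invariant. A set $E$ is \emph{monotone} if $u_E$ is. We first replace the kernel in \eqref{eq:H} by an integrable one, and look for monotone sets which are fixed by the threshold scheme of Merriman, Bence, and Osher \cite{MBO} (see \cite{CS} for its fractional version). We write $e_1$ for the first basis vector of either factor, and $p_0:=(e_1,0)$.

\begin{theorem}\label{thm:threshold}
Let $J(z)=j(|z|)$ be a positive function in $C^1(\R^N)\cap W^{1,1}(\R^N)$ with $j'<0$ in $(0,\infty)$. Then there is an open monotone set $E\subset\{|x|>1\}$ such that
\[
E=\{J*u_E>0\},\qquad \partial E=\{J*u_E=0\},\qquad p_0\in\partial E.
\]
\end{theorem}

The empty set and the whole space are also fixed by the scheme. To avoid them, we add to $J*u_E$ a small multiple of $|x|^2-|y|^2+\tau|z|^2$, and we treat $\tau\in[-1,1]$ as an additional unknown, paired with the condition $J*u_E(p_0)=0$. A maximum principle excludes $\tau=\pm1$. No linearized operator is inverted, which is why stability plays no role. Topological arguments followed by a limit have replaced shooting in other nonlocal problems, for instance for the fractional Lane--Emden equation in \cite{ACDFGW}.

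\paragraph{From symmetry to one variable.}
Classical $G$-invariant minimal hypersurfaces are found by solving an ODE \cite{ABPRS}, but \eqref{eq:H} does not reduce to one. Chang-Lara, Fern\'andez, and Salda\~na \cite{CFS} met this obstacle in an optimal partition problem for the conformal fractional Laplacian on the sphere. Their idea is to reduce the unknown to one variable even though the equation stays nonlocal. Symmetry then gives both compactness and continuity away from the singular orbits, and these control the sharp-interface limit of a relaxed problem.

We use the same symmetry, and our argument has a similar outline. The orbit space of $\R^N$ is two-dimensional, but a monotone set is determined by a $1$-Lipschitz function of $|x|+|y|$. This fact takes the place of the estimates for Jacobi polynomials in \cite{CFS}. Let
\[
\cZ:=\{x=0\}\cup\{y=0\},\qquad K_\varepsilon(z):=(|z|^2+\varepsilon^2)^{-\frac{N+s}2}\quad\text{for }\varepsilon\geq0.
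\]
For $\varepsilon>0$, an \emph{$\varepsilon$-solution} is an open monotone set $E$ with $K_\varepsilon*u_E=0$ on $\partial E$.

\begin{proposition}\label{prop:reg}
Let $E_k$ be $\varepsilon_k$-solutions with $\varepsilon_k\to0$. Along a subsequence, $u_{E_k}\to u_E$ a.e., where $E$ is an open monotone set, $\partial E\setminus\cZ$ is a smooth (possibly empty) hypersurface, and $H_s[E]=0$ on $\partial E\setminus\cZ$.
\end{proposition}

The reason is that the sets $E_k$ minimize their perimeters in small balls whose size does not depend on $k$. We prove this by localizing the calibrations of Cabr\'e \cite{Cab} and Pagliari \cite{Pag}. The neck $\mathbb S^{m-1}\times\{0\}$ lies in $\cZ$ and needs a further estimate, which comes from the equation at the single point $p_0$.

\medskip

Some questions remain. We do not know whether the function $\varphi$ in Theorem~\ref{thm:main} is unique. In particular, we do not claim that our catenoid is the one in \cite{DPW} when $s$ is close to $1$. We also obtain no rate in $(ii)$. By analogy with the classical case, one expects $\partial E$ to cross the cone infinitely often when the cone is unstable.

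\medskip

Section~\ref{sec:per} collects the results that we quote. Section~\ref{sec:sym} describes monotone sets in terms of one variable, and Section~\ref{sec:reg} contains the calibration and the proof of Proposition~\ref{prop:reg}. Theorem~\ref{thm:threshold} is proved in Section~\ref{sec:ex}, and Theorems~\ref{thm:catenoid} and~\ref{thm:main} in Section~\ref{sec:cat}.

\section{Fractional perimeters}\label{sec:per}

Throughout, $c$ and $C$ are positive constants depending only on $m$, $n$, and $s$. For a ball $B$ and $\varepsilon\geq0$, let
\[
P_\varepsilon(E;B):=\frac12\iint_{\R^{2N}\setminus(B^c\times B^c)}|\chi_E(z)-\chi_E(q)|\,K_\varepsilon(z-q)\,dq\,dz.
\]
Thus $P_0$ is the fractional perimeter. We say that $E$ \emph{minimizes $P_\varepsilon$ in $B$} if $P_\varepsilon(E;B)\leq P_\varepsilon(F;B)$ for every measurable $F$ with $D:=E\triangle F\subset B$.

We have $2|\chi_E(z)-\chi_E(q)|=1-u_E(z)u_E(q)$. When $E$ is replaced by $F$, the product changes sign precisely if exactly one of $z,q$ lies in $D$. Hence, for $\varepsilon>0$,
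\begin{equation}\label{eq:diff}
P_\varepsilon(F;B)-P_\varepsilon(E;B)=\int_D\int_{D^c}u_E(z)u_E(q)K_\varepsilon(z-q)\,dq\,dz.
\end{equation}

We need the following regularity theory. Part $(i)$ is proved in \cite[Section 6]{CRS}. Part $(ii)$ is \cite[Theorem 1.1]{FV} combined with \cite[Theorem 5.1]{CRS}.

\begin{theorem}\label{thm:known}
There are $\kappa_0,\beta\in(0,1)$, depending only on $N$ and $s$, with the following property. Let the open set $E$ minimize $P_0$ in $B_1$, and assume that every ball centered on $\partial E\cap B_1$ meets both $E$ and $E^c$ in positive measure.
\begin{itemize}
\item[$(i)$] If $0\in\partial E$ and $\{z_N>\kappa_0\}\cap B_1\subset E\cap B_1\subset\{z_N>-\kappa_0\}$, then $\partial E\cap B_{1/2}$ is a graph in the $z_N$ direction, with $C^{1,\beta}$ norm at most $C$.
\item[$(ii)$] If $\partial E\cap B_1$ is locally a Lipschitz graph, then it is of class $C^\infty$ and $H_s[E]=0$ on it.
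\end{itemize}
\end{theorem}

For $X=(z,h)\in\R^N\times(0,\infty)$, let $U_E(X):=c_{N,s}h^sK_h*u_E(z)$, where $c_{N,s}h^sK_h$ has integral one. This is the Caffarelli--Silvestre extension of $u_E$. With $B_R^+:=\{|X|<R,\ h>0\}$, set
\[
\Phi_E(R):=R^{s-N}\int_{B_R^+}h^{1-s}|\nabla U_E|^2\,dX,\qquad\text{so that}\qquad\Phi_{E/\lambda}(R)=\Phi_E(\lambda R).
\]

\begin{theorem}\label{thm:stationary}
Let $E$ be an open set with smooth boundary which satisfies \eqref{eq:H}.
\begin{itemize}
\item[$(i)$] For $0<R_1<R_2$,
\[
\Phi_E(R_2)-\Phi_E(R_1)\geq c\int_{B_{R_2}^+\setminus B_{R_1}^+}h^{1-s}\frac{|X\cdot\nabla U_E|^2}{|X|^{N+2-s}}\,dX.
\]
\item[$(ii)$] If $e$ is tangent to $\partial E$ at $p$, then $\displaystyle p.v.\int_{\R^N}u_E(q)\frac{(q-p)\cdot e}{|q-p|^{N+s+2}}\,dq=0$.
\end{itemize}
\end{theorem}

By the first variation formula \cite[Section 6]{FFMMM}, such a set is stationary for $P_0$ under compactly supported deformations. Part $(i)$ is the monotonicity formula for stationary sets; see \cite[Section 6]{MSW} or \cite{CFSS}. Part $(ii)$ follows from \cite[Proposition 2.1]{CFSW}, which identifies the integral with a nonzero multiple of $\partial_eH_s[E](p)$. Boundedness of $E$ is irrelevant for that identity, since the contribution from outside a neighborhood of $p$ can be differentiated under the integral sign.

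\section{Sets with symmetries}\label{sec:sym}

\subsection{One-dimensional profiles}

Let $\Gamma$ be the space of $1$-Lipschitz functions $\gamma:[0,\infty)\to\R$ with $\gamma(0)=0$, under locally uniform convergence. It is compact and metrizable. For $\gamma\in\Gamma$, define
\[
\psi_\gamma(x,y):=|x|-|y|-\gamma(|x|+|y|),\qquad E_\gamma:=\{\psi_\gamma>0\}.
\]

\begin{lemma}\label{lem:profile}
\begin{itemize}
\item[$(i)$] The function $\psi_\gamma$ is $2$-Lipschitz and monotone. More precisely, if $|\hat x|\geq|x|$ and $|\hat y|\leq|y|$, then
\[
\psi_\gamma(\hat x,\hat y)-\psi_\gamma(x,y)\geq2\min\{|\hat x|-|x|,\,|y|-|\hat y|\}.
\]
\item[$(ii)$] $|\{|\psi_\gamma|\leq\delta\}\cap B_R|\leq C\delta R^{N-1}$ for all $\delta,R>0$.
\item[$(iii)$] For each monotone set $E$ there is a unique $\gamma\in\Gamma$, its \emph{profile}, with $\{\psi_\gamma>0\}\subset E\subset\{\psi_\gamma\geq0\}$. Two monotone sets agree a.e.\ if and only if they have the same profile.
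\item[$(iv)$] If the profiles of monotone sets $E_k$ converge to $\gamma$, then $u_{E_k}\to u_{E_\gamma}$ a.e., and each compact subset of $E_\gamma$ lies in $E_k$ for large $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the increments of $|x|$ and $|y|$ between two points. The increment of $\psi_\gamma$ differs from $A-B$ by at most $|A+B|$, which gives $(i)$.

Label the orbits by $\xi=|x|+|y|$ and $\eta=|x|-|y|\in[-\xi,\xi]$. On $B_R$, Lebesgue measure has density $C|x|^{m-1}|y|^{n-1}\leq CR^{N-2}$ with respect to $d\xi\,d\eta$. Since $\psi_\gamma=\eta-\gamma(\xi)$, we obtain $(ii)$.

If $E$ is monotone, then for each $\xi$ there is $\gamma(\xi)\in[-\xi,\xi]$ such that the orbit $(\xi,\eta)$ lies in $E$ for $\eta>\gamma(\xi)$ and outside $E$ for $\eta<\gamma(\xi)$. Let $h>0$. If $(\xi,\eta)$ lies in $E$, so does $(\xi+h,\eta+h)$. Thus $\gamma(\xi+h)\leq\gamma(\xi)+h$, an inequality which is trivial when $\gamma(\xi)=\xi$. Likewise, if $(\xi,\eta)$ lies outside $E$, so does $(\xi+h,\eta-h)$, and $\gamma(\xi+h)\geq\gamma(\xi)-h$. Hence $\gamma\in\Gamma$. The region between the graphs of two different elements of $\Gamma$ has positive measure, and $\{\psi_\gamma=0\}$ is null. This proves $(iii)$.

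Part $(iv)$ follows from $(ii)$, $(iii)$, and the locally uniform convergence of the functions $\psi$.
\end{proof}

Note that the profile of $E/\lambda$ is $\gamma(\lambda\,\cdot)/\lambda$.

\begin{lemma}\label{lem:energy}
The map $\gamma\mapsto\Phi_{E_\gamma}(1)$ is bounded and continuous on $\Gamma$.
\end{lemma}

\begin{proof}
Let $E=E_\gamma$. The gradient of $h^sK_h(w)$ in $(w,h)$ is bounded by $Ch^{s-1}(|w|+h)^{-N-s}$ and has integral zero in $w$. Since $u_E$ is constant in the ball of radius $|\psi_\gamma(z)|/2$ about $z$,
\[
|\nabla U_E(z,h)|\leq Ch^{s-1}(h+|\psi_\gamma(z)|)^{-s}.
\]
Fix $\sigma=\sigma(s)$ with $s<\sigma<\min\{2s,1\}$. Then $h^{1-s}|\nabla U_E|^2\leq Ch^{\sigma-s-1}|\psi_\gamma|^{-\sigma}$, and Lemma~\ref{lem:profile}$(ii)$ gives
\[
\int_0^\delta\int_{B_1}h^{1-s}|\nabla U_E|^2\,dz\,dh\leq C\delta^{\sigma-s}
\]
uniformly in $\gamma$. On $\{h\geq\delta\}$ the integrand is uniformly bounded, and at each point it depends continuously on $\gamma$ by Lemma~\ref{lem:profile}$(iv)$. Both claims follow.
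\end{proof}

\subsection{A reflection inequality}

By a \emph{cylinder} we mean a set which agrees a.e.\ with $\{|y|<b\}$ or with $\{|x|>b\}$ for some $b\in[0,\infty]$. The next lemma is a form of Alexandrov reflection.

\begin{lemma}\label{lem:reflection}
Let $E$ be monotone. Let $k:(0,\infty)\to(0,\infty)$ be continuous, with $|w|k(|w|)$ integrable on $\R^N\setminus B_1$. For $p=(re_1,te_1)$ and $e\in\R^N$, put
\[
I(p,e):=\lim_{\delta\to0}\int_{|q-p|>\delta}u_E(q)\,\big((q-p)\cdot e\big)\,k(|q-p|)\,dq.
\]
Then $I(p,(e_1,0))\in[0,\infty]$ if $r>0$, and $I(p,(0,e_1))\in[-\infty,0]$ if $t>0$. Neither value is zero unless $E$ is a cylinder.
\end{lemma}

\begin{proof}
Let $r>0$ and $e=(e_1,0)$, and let $q^*$ be the reflection of $q$ in the hyperplane $\{q_1=r\}$. The truncated integral equals
\[
\int_{\{q_1>r,\ |q-p|>\delta\}}\big(u_E(q)-u_E(q^*)\big)(q_1-r)\,k(|q-p|)\,dq.
\]
For $q_1>r$ we have $|2r-q_1|<q_1$, so the integrand is nonnegative and the limit exists in $[0,\infty]$.

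If the limit is zero, then $u_E(q)=u_E(q^*)$ a.e. As $u_E$ is also even in $q_1$, we get $u_E(q)=u_E(q+2ire)$ a.e.\ for all $i\in\mathbb N$. By monotonicity, the right-hand side converges as $i\to\infty$ to a nonincreasing function of $|y|$ alone. Thus $E$ is a cylinder. The statement for $(0,e_1)$ follows by passing to the complement and exchanging $x$ and $y$.
\end{proof}

If $J$ is as in Theorem~\ref{thm:threshold}, then $v=J*u_E$ is a $G$-invariant $C^1$ function, and $\partial_ev(p)=I(p,e)$ with $k(\ell)=-j'(\ell)/\ell$. We obtain the following.

\begin{corollary}\label{cor:conv}
If $E$ is monotone, then so is $v=J*u_E$. If in addition $E$ is not a cylinder, then $x\cdot\nabla_xv>0$ for $x\neq0$ and $y\cdot\nabla_yv<0$ for $y\neq0$.
\end{corollary}

\section{Regularity properties of limits with symmetries}\label{sec:reg}

\subsection{A local calibration}

Translates of a solution are solutions, but in our setting they are ordered only locally. We use them to calibrate the short-range part of the perimeter. In a small ball, the gain from this calibration exceeds the error caused by the long-range part.

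\begin{lemma}\label{lem:calibration}
There is $\rho\in(0,1/40)$, depending only on $N$ and $s$, with the following property. Let $p\in\R^N$, let $e$ be a unit vector, and write $z-p=z'+z_Ne$ with $z'\perp e$. Let $0<\varepsilon\leq\rho R$, and let $E$ be an open set with $K_\varepsilon*u_E=0$ on $\partial E$. Assume that
\begin{itemize}
\item[$(a)$] if $z\in E$, $h>0$, and $z,z+he\in B_{8R}(p)$, then $z+he\in E$;
\item[$(b)$] within $B_{8R}(p)$, the set $E$ contains $\{z_N>2|z'|+\rho R\}$ and is disjoint from $\{z_N<-2|z'|-\rho R\}$.
\end{itemize}
Then $E$ minimizes $P_\varepsilon$ in $B_{\rho R}(p)$.
\end{lemma}

\begin{proof}
We may assume that $p=0$, $R=1$, and $z=(z',z_N)$. Let $Q:=\{|z'|<2,\ |z_N|<7\}\subset B_8$. By $(a)$ and $(b)$,
\[
E\cap Q=\{z_N>g(z')\}\cap Q,\qquad |g(z')|\leq2|z'|+\rho,
\]
for an upper semicontinuous function $g$. For $|z'|<2$, put
\[
\theta(z):=z_N-g(z'),\qquad z^\flat:=z-\theta(z)e\in\partial E.
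\]
Write $u=u_E$, so that $u=\sgn\theta$ a.e.\ in $Q$, and let $S(z,q):=\sgn(\theta(q)-\theta(z))$.

Fix a smooth radial cutoff $\zeta$ with $\chi_{B_{1/2}}\leq\zeta\leq\chi_{B_1}$. Split $K_\varepsilon=L+M$, where $L:=\zeta K_\varepsilon$. Then $\|M\|_{L^\infty}+\|\nabla M\|_{L^1}\leq C$, uniformly in $\varepsilon$. For $z\in B_\rho$, the balls $B_1(z)$ and $B_1(z^\flat)$ lie in $Q$. Translating the variable of integration by $\theta(z)e$, we write the equation at $z^\flat$ as
\begin{equation}\label{eq:foot}
\int S(z,q)L(z-q)\,dq+M*u(z^\flat)=0.
\end{equation}

Let $D=E\triangle F\subset B_\rho$. Multiply \eqref{eq:foot} by $u(z)$, integrate over $D$, and subtract the result from \eqref{eq:diff}. We find $P_\varepsilon(F;B_\rho)-P_\varepsilon(E;B_\rho)=T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&=\int_D\int_{D^c}u(z)\big(u(q)-S(z,q)\big)L(z-q)\,dq\,dz,&
T_2&=-\int_D\int_Du(z)S(z,q)L(z-q)\,dq\,dz,\\
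T_3&=\int_Du(z)\big(M*u(z)-M*u(z^\flat)\big)\,dz,&
T_4&=-\int_D\int_Du(z)u(q)M(z-q)\,dq\,dz.
\end{align*}

Since $S$ is antisymmetric and $u$ is a nondecreasing function of $\theta$,
\[
T_2=\frac12\int_D\int_D\big(u(q)-u(z)\big)S(z,q)L(z-q)\,dq\,dz\geq0.
\]
As $|z-z^\flat|=|\theta(z)|$, we have $T_3\geq-C\int_D|\theta|$. If the vertical section of $D$ over $z'$ has length $\ell(z')$, then the integral of $|\theta|$ over this section is at least $\ell(z')^2/4$. By the Cauchy--Schwarz inequality,
\[
T_4\geq-C|D|^2\geq-C\rho^{N-1}\int\ell(z')^2\,dz'\geq-C\int_D|\theta|.
\]

It remains to estimate $T_1$. Almost everywhere on the support of $L(z-q)$, the factor $u(z)(u(q)-S(z,q))$ equals $2$ if $\theta(q)$ lies between $0$ and $\theta(z)$, and vanishes otherwise. Among these points $q$, keep only those with $\rho<|q'|<1/20$. They lie outside $D$, and over each $q'$ they form a segment of length $|\theta(z)|\leq4\rho$. They satisfy $|q_N|\leq2|q'|+5\rho\leq7|q'|$, so $|z-q|\leq9|q'|<1/2$. Since $\varepsilon\leq\rho$, it follows that $L(z-q)\geq(10|q'|)^{-N-s}$. Therefore
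\[
T_1\geq2\int_D|\theta(z)|\,dz\int_{\rho<|q'|<1/20}(10|q'|)^{-N-s}\,dq'\geq c\rho^{-1-s}\int_D|\theta|.
\]
The sum of the four terms is at least $(c\rho^{-1-s}-C)\int_D|\theta|$, which is nonnegative for small $\rho$.
\end{proof}

From now on, $\rho$ denotes this constant.

\begin{lemma}\label{lem:limit}
If $E_k$ minimizes $P_{\varepsilon_k}$ in a ball $B$, $\varepsilon_k\to0$, and $u_{E_k}\to u_E$ a.e., then $E$ minimizes $P_0$ in $B$.
\end{lemma}

\begin{proof}
Let $F\triangle E\subset B$ and $F_k:=(F\cap B)\cup(E_k\setminus B)$. Since $K_{\varepsilon_k}\leq K_0$,
\[
P_{\varepsilon_k}(E_k;B)\leq P_0(F_k;B)\leq P_0(F;B)+\int_B\int_{(E_k\triangle E)\setminus B}K_0(z-q)\,dq\,dz.
\]
The last term tends to zero by dominated convergence, because $K_0(z-q)$ is integrable on $B\times B^c$. Now apply Fatou's lemma on the left.
\end{proof}

\subsection{Regularity away from the singular orbits}

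\begin{definition}
We call $E_\gamma$ a \emph{limit solution} if $\gamma$ is the limit in $\Gamma$ of the profiles of $\varepsilon_k$-solutions with $\varepsilon_k\to0$.
\end{definition}

If $E$ is an $\varepsilon$-solution, then $E/\lambda$ is an $(\varepsilon/\lambda)$-solution. Hence dilations of limit solutions are limit solutions. By a diagonal argument, the profiles of limit solutions form a closed subset of $\Gamma$.

\begin{lemma}\label{lem:off}
Let $E=E_\gamma$ be a limit solution, $p\in\partial E\setminus\cZ$, and $R:=\operatorname{dist}(p,\cZ)/16$. Then $E$ minimizes $P_0$ in $B_{\rho R}(p)$. Near $p$, the set $E$ is one side of a smooth hypersurface on which $H_s[E]=0$.
\end{lemma}

\begin{proof}
Let $E_k$ be $\varepsilon_k$-solutions with profiles $\gamma_k\to\gamma$ and $\varepsilon_k\to0$. Write $p=(x_p,y_p)$ and
\[
e:=\frac1{\sqrt2}\Big(\frac{x_p}{|x_p|},-\frac{y_p}{|y_p|}\Big).
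\]
In $B_{8R}(p)$ we have $\partial_e|x|\geq1/2$ and $\partial_e|y|\leq-1/2$. So $E_k$ satisfies condition $(a)$ of Lemma~\ref{lem:calibration}. Moreover, by Lemma~\ref{lem:profile}$(i)$, the $2$-Lipschitz functions $\psi_{\gamma_k}$ and $\psi_\gamma$ increase at rate at least $1$ in the direction $e$ in this ball. Consequently,
\[
\psi_{\gamma_k}(z)\geq\psi_{\gamma_k}(p)-2|z'|+z_N\ \text{ if }z_N\geq0,\qquad
\psi_{\gamma_k}(z)\leq\psi_{\gamma_k}(p)+2|z'|+z_N\ \text{ if }z_N\leq0.
\]
As $\psi_{\gamma_k}(p)\to\psi_\gamma(p)=0$, condition $(b)$ holds for large $k$. Lemmas~\ref{lem:calibration} and~\ref{lem:limit} give the minimality.

The same properties of $\psi_\gamma$ show that, near $p$, its zero set is a Lipschitz graph and $E$ is the region above it. Thus Theorem~\ref{thm:known}$(ii)$ applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Extract a convergent subsequence of the profiles, and apply Lemmas~\ref{lem:profile}$(iv)$ and~\ref{lem:off}.
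\end{proof}

\section{Existence results}\label{sec:ex}

Let $J$ be as in Theorem~\ref{thm:threshold}, normalized so that $\int J=1$. A \emph{slab} is the region between two parallel hyperplanes.

\begin{lemma}\label{lem:slab}
If a nonempty open set $F$ lies in a slab, then $J*u_F<0$ at some point of $F$.
\end{lemma}

\begin{proof}
Choose a unit vector $e$ and $b_1<b_2$ such that $F\subset W:=\{b_1\leq z\cdot e\leq b_2\}$ and $b_2=\sup_Fz\cdot e$. Then $J*u_F\leq J*u_W$. The right-hand side is a continuous function of $z\cdot e$. It is negative at $z\cdot e=b_2$, because $J$ is even and positive. So any $z\in F$ with $z\cdot e$ close to $b_2$ will do.
\end{proof}

For $\tau\in[-1,1]$, consider the monotone function
\[
f_\tau(x,y):=(1+\tau)|x|^2-(1-\tau)|y|^2.
\]

\begin{proposition}\label{prop:forced}
For each $\delta>0$ there are $\tau\in(-1,1)$ and a monotone set $F$ such that
\[
F=\{J*u_F+\delta f_\tau>0\}\qquad\text{and}\qquad J*u_F(p_0)=0.
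\]
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of monotone functions $v:\R^N\to[-1,1]$ with Lipschitz constant at most $\|\nabla J\|_{L^1}$. It is convex, and compact under locally uniform convergence. For $(v,\tau)\in\mathcal K\times[-1,1]$, define
\[
F(v,\tau):=\{v+\delta f_\tau>0\},\qquad T(v,\tau):=\big(J*u_{F(v,\tau)},\ \pi(\tau-v(p_0))\big),
\]
where $\pi$ is the nearest point projection of $\R$ onto $[-1,1]$. The set $F(v,\tau)$ is monotone, so $T$ maps $\mathcal K\times[-1,1]$ into itself by Corollary~\ref{cor:conv}.

The function $v+\delta f_\tau$ is strictly increasing in $|x|$ if $\tau>-1$, and strictly decreasing in $|y|$ if $\tau<1$. In either case its zero set is null. Hence $(v_k,\tau_k)\to(v,\tau)$ implies $u_{F(v_k,\tau_k)}\to u_{F(v,\tau)}$ a.e. The convolutions then converge pointwise, and locally uniformly because they lie in $\mathcal K$. Thus $T$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point $(v,\tau)$. Put $F:=F(v,\tau)$, so that $v=J*u_F$.

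Suppose that $\tau=-1$. The identity $\tau=\pi(\tau-v(p_0))$ gives $v(p_0)\geq0$. On $F$ we have $1\geq v>2\delta|y|^2$. So $F$ lies in a slab and $J*u_F>0$ on $F$. By Lemma~\ref{lem:slab}, $F$ is empty. Then $v\equiv-1$, a contradiction.

Suppose that $\tau=1$. Then $v(p_0)\leq0$. The set $F':=\{v+\delta f_1<0\}$ agrees a.e.\ with the complement of $F$, and on $F'$ we have $1\geq J*u_{F'}=-v>2\delta|x|^2$. As before, $F'$ is empty. Then $v\equiv1$, again a contradiction.

Therefore $\tau\in(-1,1)$, and $\tau=\pi(\tau-v(p_0))$ forces $v(p_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Take $\delta_k\to0$ and the corresponding $\tau_k$ and $F_k$ from Proposition~\ref{prop:forced}. By compactness of $\Gamma$, we may assume that $u_{F_k}\to u_F$ a.e.\ for a monotone set $F$. Let $v:=J*u_F$. Then $v(p_0)=0$ and $J*u_{F_k}+\delta_kf_{\tau_k}\to v$ pointwise. Hence
\begin{equation}\label{eq:sandwich}
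\{v>0\}\subset F\subset\{v\geq0\}\qquad\text{up to null sets.}
\end{equation}

We claim that $F$ is not a cylinder. Since $v(p_0)=0$, neither $F$ nor its complement is null. If $F=\{|y|<b\}$ a.e.\ with $0<b<\infty$, then Lemma~\ref{lem:slab} gives $v<0$ on a nonempty open subset of $\{|y|<b\}$, contradicting \eqref{eq:sandwich}. The case $F=\{|x|>b\}$ is excluded in the same way, by applying the lemma to $\{|x|<b\}$.

By Corollary~\ref{cor:conv}, $v$ is strictly increasing in $|x|$ and strictly decreasing in $|y|$. As $v(p_0)=0$, the monotone set $E:=\{v>0\}$ lies in $\{|x|>1\}$, and $\{v=0\}$ lies in $\{|x|\geq1\}$, where $\nabla v\neq0$. So $\{v=0\}=\partial E$ is a null set. By \eqref{eq:sandwich}, $E=F$ a.e., and therefore $v=J*u_E$.
\end{proof}

\section{Nonlocal catenoids}\label{sec:cat}

Let $\varepsilon_k\to0$, and let $E_k$ be the $\varepsilon_k$-solution given by Theorem~\ref{thm:threshold} with $J=K_{\varepsilon_k}$. Along a subsequence, the profiles converge to some $\gamma\in\Gamma$. We fix the limit solution $E:=E_\gamma$ and show that it has the properties in Theorem~\ref{thm:main}. The first step is to rule out a collapse or a cusp at the neck.

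\begin{proposition}\label{prop:neck}
The set $E$ has smooth boundary and satisfies \eqref{eq:H}. Moreover, $E\subset\{|x|>1\}$ and $p_0\in\partial E$.
\end{proposition}

\begin{proof}
Let $V:=\{|x|>1\}$ and $\Pi:=\{x_1>1\}\subset V$. We have $E_k\subset V$, so $E\subset V$ by Lemma~\ref{lem:profile}$(iv)$. Both $K_{\varepsilon_k}*u_{E_k}$ and $K_{\varepsilon_k}*u_\Pi$ vanish at $p_0$. Subtracting each from $K_{\varepsilon_k}*u_V(p_0)$ gives
\[
\int_{V\setminus E_k}K_{\varepsilon_k}(q-p_0)\,dq=\int_{V\setminus\Pi}K_{\varepsilon_k}(q-p_0)\,dq\leq\int_{V\setminus\Pi}K_0(q-p_0)\,dq.
\]
The last integral is finite, because $s<1$ and $-|q-p_0|^2\leq q_1-1\leq0$ on $(V\setminus\Pi)\cap B_1(p_0)$. By Fatou's lemma,
\begin{equation}\label{eq:neck}
\int_{V\setminus E}|q-p_0|^{-N-s}\,dq\leq C.
\end{equation}

Let $\kappa\in(0,1]$, let $t>0$ be small, and suppose that $((1+\kappa t)e_1,te_1)\notin E$. By monotonicity, $V\setminus E$ contains $\{1<|x|<1+\kappa t,\ t<|y|<2t\}$. The part of this set in $B_{4t}(p_0)$ has measure at least $c\kappa t^N$, so \eqref{eq:neck} yields $\kappa t^{-s}\leq C$. This fails for small $t$. Using monotonicity again, we find $t_\kappa>0$ such that
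\begin{equation}\label{eq:flat}
\{|x|>1+\kappa|y|,\ |y|<t_\kappa\}\subset E\subset\{|x|>1\}.
\end{equation}
It follows that $\partial E\cap\cZ$ is the orbit of $p_0$, and that every ball centered on this orbit meets $E$ and $E^c$ in positive measure. By Lemma~\ref{lem:off} and $G$-invariance, only the point $p_0$ remains to be treated.

We apply Lemma~\ref{lem:calibration} to $E_k$ with $p=p_0$, $e=(e_1,0)$, and $8R<\min\{t_1,1/2\}$. Here $z_N=x_1-1$ and $z'=(x_2,\dots,x_m,y)$. Condition $(a)$ holds because $x_1>0$ in $B_{8R}(p_0)$. By \eqref{eq:flat} with $\kappa=1$, the compact set $\{z_N\geq2|z'|+\rho R\}\cap\overline{B_{8R}(p_0)}$ lies in $E$, and hence in $E_k$ for large $k$. If $-1/2<z_N<-2|z'|$, then $|x|^2\leq(1+z_N)^2+z_N^2/4<1$, so $z\notin E_k$. This proves $(b)$. By Lemmas~\ref{lem:calibration} and~\ref{lem:limit}, $E$ minimizes $P_0$ in $B_{\rho R}(p_0)$.

Finally, \eqref{eq:flat} with $\kappa=\kappa_0$ shows that, for all small $r$,
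\[
\{z_N>\kappa_0r\}\cap B_r(p_0)\subset E\cap B_r(p_0)\subset\{z_N>-r^2\}.
\]
After rescaling, Theorem~\ref{thm:known}$(i)$ shows that $\partial E$ is a $C^{1,\beta}$ graph near $p_0$. By Theorem~\ref{thm:known}$(ii)$, it is smooth and $H_s[E](p_0)=0$.
\end{proof}

\begin{proposition}\label{prop:infinity}
As $\lambda\to\infty$, the profile of $E/\lambda$ converges in $\Gamma$ to the profile of $\mathcal C_{m,n}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:stationary}$(i)$ and Lemma~\ref{lem:energy}, the function $\Phi_E(\lambda)=\Phi_{E/\lambda}(1)$ is nondecreasing and bounded. Its limit $\Phi_\infty$ is positive, because $U_E$ is not constant.

Let $\lambda_i\to\infty$ be such that the profiles of $E/\lambda_i$ converge to some $\gamma_*$, and put $E_*:=E_{\gamma_*}$. Then $\nabla U_{E/\lambda_i}\to\nabla U_{E_*}$ pointwise. For $0<R_1<R_2$ we have $\Phi_E(\lambda_iR_2)-\Phi_E(\lambda_iR_1)\to0$. Theorem~\ref{thm:stationary}$(i)$ for $E/\lambda_i$ and Fatou's lemma give $X\cdot\nabla U_{E_*}\equiv0$. Letting $h\to0$, we see that $E_*$ agrees a.e.\ with each of its dilations. By Lemma~\ref{lem:profile}$(iii)$, $\gamma_*(\xi)=\mu\xi$ for some $\mu\in[-1,1]$.

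Lemma~\ref{lem:energy} gives $\Phi_{E_*}(1)=\Phi_\infty>0$. Thus neither $E_*$ nor its complement is null, that is, $|\mu|<1$. Hence $E_*=\{|x|>\frac{1+\mu}{1-\mu}|y|\}$. Since $E_*$ is a limit solution, Lemma~\ref{lem:off} shows that $H_s[E_*]=0$ on $\partial E_*\setminus\{0\}$. By the uniqueness of $a$ in \eqref{eq:cone}, $E_*=\mathcal C_{m,n}$. The claim follows because $\Gamma$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:neck}, $E$ has smooth boundary and satisfies \eqref{eq:H}. For $t\in\R$, define
\[
\varphi(t):=\inf\{r>0\;:\;(re_1,te_1)\in E\}.
\]
Since $E$ is open and monotone, $\varphi$ is even, nondecreasing on $[0,\infty)$, and $E=\{|x|>\varphi(|y|)\}$. By \eqref{eq:flat}, $\varphi(0)=1$. By Proposition~\ref{prop:infinity}, $\varphi(t)/t\to a$ as $t\to\infty$. In particular, $\varphi$ is finite and $E$ is not a cylinder.

Let $p=(\varphi(t)e_1,te_1)\in\partial E$ with $t\geq0$. Lemma~\ref{lem:reflection} with $k(\ell)=\ell^{-N-s-2}$, together with Theorem~\ref{thm:stationary}$(ii)$, shows that $(e_1,0)$ is not tangent to $\partial E$ at $p$. So $\varphi\in C^\infty(\R)$ by the implicit function theorem. If $t>0$, then $(0,e_1)$ is not tangent either, which means that $\varphi'(t)\neq0$. This proves $(i)$.

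It remains to show that $\varphi'(\lambda)\to a$. The points $p_\lambda:=(\lambda^{-1}\varphi(\lambda)e_1,e_1)\in\partial(E/\lambda)$ converge to $(ae_1,e_1)$, a smooth point of $\partial\mathcal C_{m,n}$ outside $\cZ$. By Lemma~\ref{lem:off}, for large $\lambda$ the set $E/\lambda$ minimizes $P_0$ in a ball of fixed radius about $p_\lambda$. By Proposition~\ref{prop:infinity}, it satisfies the flatness hypothesis of Theorem~\ref{thm:known}$(i)$ in a smaller ball of fixed radius, in the direction normal to the cone. There the boundaries $\partial(E/\lambda)$ are graphs which are bounded in $C^{1,\beta}$ and converge uniformly to the cone. Hence they converge in $C^1$. The tangent planes at $p_\lambda$ therefore converge to that of the cone, and so $\varphi'(\lambda)\to a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:catenoid}]
Apply Theorem~\ref{thm:main} with $m=N-1$ and $n=1$. The hypersurface is diffeomorphic to $\mathbb S^{N-2}\times\R$, which is connected for $N\geq3$.
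\end{proof}

\end{document}
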